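# The Trihelix: Triangular and Other Polygonal Loops of Tetrahedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regular tetrahedra glued face to face never form a closed loop. Elgersma and Wagon showed that an embedded chain in the shape of one particular rhombus can miss closing by arbitrarily little, and they asked whether a triangular pattern can do the same. We show that it can: the trihelix follows a 3-4-5 triangle and has gap $O(1/n)$ with $n$ tetrahedra. Two sides do not suffice. We then determine all polygons in space that are shapes of embedded chains with vanishing gap. Apart from a parity condition, the only requirement is that each corner can be built by itself, and this is a finite check. Every rectangle and every knot type occurs, while the equilateral triangle does not.

## 1. Introduction

Steinhaus asked whether congruent regular tetrahedra can be glued face to face into a ring, and Świerczkowski [12] proved that they cannot. Other proofs are in [9, 11]; rings of congruent nonregular tetrahedra do exist [1]. Świerczkowski later asked whether a chain can come arbitrarily close to closing.

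Elgersma and Wagon, after finding very good examples by computer [4], settled this with the *quadrahelix* [5, 6]. It consists of four tetrahelices (straight stacks of tetrahedra; see §2), has no collisions, and has gap $O(1/n)$ for infinitely many lengths $n$. Its shape tends to a rhombus with angle $\sec^{-1}5$. Question 1 of [5] asks for a triangular pattern with vanishing gap. The authors report that their idea seems to fail for an equilateral triangle or a square, and they suggest other triangles and rectangles as candidates. We answer the question and decide which polygons are possible.

**Definition 1.** A *chain* is a sequence $T_1,\dots,T_n$ of regular tetrahedra of edge 1, each the reflection of its predecessor in a face, with $T_{i+2}\ne T_i$. It is *embedded* if the interiors are disjoint. As in [5], let $T_0\neq T_2$ be a reflection of $T_1$ in a face. The *gap* is the Hausdorff distance from $T_0$ to $T_n$, minimized over the three choices of $T_0$.

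When the gap is small, let $W$ be the isometry taking each vertex of $T_0$ to the nearby vertex of $T_n$, and extend the chain periodically by $T_{i+n}=WT_i$. The chain has $k$ *legs*, with *joints* of size at most $b$, if one period can be divided into $k$ pieces of tetrahelices, each followed by at most $b$ other tetrahedra. The gap may fall inside a leg. By a *polygon* we mean a simple closed polygon in $\mathbb R^3$ with no straight angle.

**Definition 2.** A $k$-gon $P$ is a *limit shape* if there is a sequence of embedded chains with $k$ legs, joints of bounded size, lengths tending to infinity and gaps tending to 0, whose legs converge to the sides of $P$ after suitable similarities.

**Theorem 1.** *The 3-4-5 triangle is a limit shape. For infinitely many $L$, the trihelix $TH_L$ of §3, which has $12L-2$ tetrahedra, three legs and empty joints, is embedded and has gap less than $2200/L$.*

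To state the general result we need a name for a single corner.

**Definition 3.** An *elbow* is a doubly infinite embedded chain that is not a tetrahelix, but whose two tails lie in tetrahelices. Its *angle* is the angle between the outward directions of the tails. It is *reversing* if the tails have opposite handedness.

**Theorem 2.** *A polygon is a limit shape if and only if each vertex can be assigned an elbow having the angle of that vertex, in such a way that an even number of the elbows are reversing.*

Thus the side lengths and the twisting of the polygon in space impose no further condition. We will see in §2 that each angle admits only finitely many candidate elbows, so the criterion can be checked.

**Corollary 3.**

**(a)** *For every $k\ge3$, limit shapes are dense among $k$-gons. In particular, every knot type of a $k$-gon is that of a limit shape with $k$ sides.*

**(b)** *Every right-angled polygon with an even number of sides is a limit shape. This includes all rectangles.*

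**(c)** *The square is the only regular plane polygon that is a limit shape.*

From [5] we take the use of continued fractions to make a long tetrahelix almost a translation, and the use of separating planes to rule out collisions. The quadrahelix works because its first-order error cancels everywhere. For the trihelix, that error cancels only along one line, and the new point is to put the gap on that line. All our constructions have the gap inside a leg; §8 comments on this.

## 2. Tetrahelices and Elbows

Let $r=\frac{3\sqrt3}{10}$, $h=\frac1{\sqrt{10}}$ and $\theta=\cos^{-1}(-\frac23)$. The *tetrahelix* has vertices $V_i=(r\cos i\theta,\,r\sin i\theta,\,ih)$, and any four consecutive vertices span one of its tetrahedra. We use the same name for congruent copies of either handedness. A *ray* is half of a tetrahelix. We have

$$V_{i+4}=\tfrac23(V_{i+1}+V_{i+2}+V_{i+3})-V_i,\qquad \tfrac1{10}(3V_{i-1}+4V_i+3V_{i+1})=(0,0,ih).\tag{1}$$

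Let $N_1=(1,1,1)$, $N_2=(1,-1,-1)$, $N_3=(-1,1,-1)$, $N_4=(-1,-1,1)$. Let $T$ have vertices $N_i/(2\sqrt2)$, with face $i$ opposite vertex $i$. Each ordering $abcd$ of the vertices starts a ray that leaves $T$ through face $a$. The reversed ordering gives the other half of the same tetrahelix, and the parity of the ordering determines the handedness. By (1), the axis passes through $(N_b+N_c)/(10\sqrt2)$ and has direction $v/\sqrt5$, where

$$v=\tfrac14\big(3(N_d-N_a)+N_c-N_b\big)\in\mathbb Z^3,\qquad (v\cdot N_a,\,v\cdot N_b,\,v\cdot N_c,\,v\cdot N_d)=(-3,-1,1,3).\tag{2}$$

The separation in part (a) of the next lemma is also used in [5].

**Separation Lemma.** **(a)** *The plane of a face shared by two tetrahedra of a tetrahelix separates the two halves. Its normal makes angle $\cos^{-1}\sqrt{3/5}$ with the axis.*

**(b)** *Two rays that leave a tetrahedron through different faces form an embedded chain.*

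**Proof.** Consider the four affine functions whose values $x_i$ at $V_i$ begin as in the table. The remaining columns come from (1).

| $x_0,x_1,x_2,x_3$ | $x_4,\ x_5$ | value at $(0,0,ih)$ |
|---|---|---|
| $-1,0,0,0$ | $1,\ 2/3$ | $0.3i-0.6$ |
| $-1,1,0,0$ | $5/3,\ 1/9$ | $0.2i-0.1$ |
| $-1,0,1,0$ | $5/3,\ 16/9$ | $0.4i-0.4$ |
| $-1,0,0,1$ | $5/3,\ 16/9$ | $0.6i-0.9$ |

Each gradient has length at most 2, so $x_i$ differs from the last column by at most $2r<1.04$. Hence $x_i>0$ for all $i\ge4$.

The first row, applied in both directions, gives the separation in (a), and (2) gives the angle. For (b), let the rays leave through faces $a$ and $a'$. The other three rows show that their subsequent tetrahedra lie on opposite sides of the perpendicular bisector of the edge $aa'$. □

**Gap Lemma.** *Cut a tetrahelix along a face $F$ into a back half, ending at $T_0$, and a front half. Let $\nu$ be the forward unit normal of $F$. Suppose an isometry $W$ moves the vertices of $T_0$ by less than a suitable absolute constant $\epsilon_0$, and $\nu\cdot(Wx-x)<0$ for each vertex $x$ of $F$. Then the image of the back half is disjoint from the front half.*

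**Proof.** By the first row of the table, the $j$th vertex behind $F$ is at distance at least $cj$ from the plane of $F$, with $c>0$. It moves by $O(\epsilon_0j)$. So all vertices of the image are strictly behind that plane. □

The next proof adapts the mod 3 argument behind Świerczkowski's theorem; see especially [11].

**Angle Lemma.** *The angle $\alpha$ of an elbow satisfies $0<\alpha<\pi$ and $5\cos\alpha\in\mathbb Z[\frac13]$. Up to congruence there are finitely many elbows with a given cosine, and they can be listed.*

**Proof.** By Świerczkowski's theorem, the tetrahedra reachable from $T$ by reflections form a tree, in which chains are paths. The tails of an elbow lie on two distinct tetrahelices. Let $D$ be the distance between these two lines in the tree.

If $D=0$, we may assume both contain $T$. Then $5\cos\alpha=\pm v\cdot w$ for two vectors as in (2). Since $v$ determines its ordering, $w\ne\pm v$.

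If $D>0$, let the connecting path start at $T$ and cross faces $i_1,\dots,i_D$. The linear part of reflection $i$ is $\rho_i=I-\frac23N_iN_i^{\mathrm T}$, and
$$5\cos\alpha=\pm\, v\cdot\rho_{i_1}\cdots\rho_{i_D}w .$$
The path shares no edge of the tree with either tetrahelix, so (2) gives $v\cdot N_{i_1}=\pm1$ and $w\cdot N_{i_D}=\pm1$. Also $3\rho_i\equiv N_iN_i^{\mathrm T}\pmod 3$, and $N_i\cdot N_j=-1$ for $i\neq j$. Hence $5\cos\alpha$ has denominator exactly $3^D$.

So $\alpha$ determines $D$, which leaves finitely many candidates. Testing one for collisions is a finite task, because its tails lie in diverging cylinders. □

We write $\overline x$ for the reduction of $x$ modulo $2\pi$ to $[-\pi,\pi)$. The number $\theta/2\pi$ is irrational [10, Cor. 3.12]. A *denominator* will mean the denominator of one of its continued fraction convergents. For consecutive denominators $q<q'$, the following facts are standard.

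- The numbers $\delta_q=\overline{q\theta}$ and $\delta_{q'}$ have opposite signs, $|\delta_{q'}|<|\delta_q|$, and $\pi/q'<|\delta_q|<2\pi/q'$.
- The vectors $(q,\delta_q)$ and $(q',\delta_{q'})$ form a basis of the lattice $\{(m,\,m\theta-2\pi m'):m,m'\in\mathbb Z\}$.
- Any $q$ consecutive multiples of $\theta$ are $O(1/q)$-dense modulo $2\pi$.

## 3. The Trihelix

Let $S_1,S_2,S_3$ be the screw motions that advance by one step the tetrahelices with orderings $4321$, $2413$, $1324$. By (2), their axes have directions
$$u_1=\frac{(2,1,0)}{\sqrt5},\qquad u_2=\frac{(-1,2,0)}{\sqrt5},\qquad u_3=\frac{(-1,-2,0)}{\sqrt5},$$
and each passes through one of the points $(0,0,\pm\eta)$, where $\eta=\sqrt2/10$. We have $u_1\perp u_2$ and $4u_1+3u_2+5u_3=0$. The first tetrahelix has the opposite handedness to the other two.

Put $m=\lceil 5L/2\rceil$ and join these four pieces at their common tetrahedra:
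$$S_3^iT\ \ (-m<i\le0),\qquad S_1^iT\ \ (0\le i\le4L),$$
$$S_1^{4L}S_2^iT\ \ (0\le i\le 3L),\qquad S_1^{4L}S_2^{3L}S_3^iT\ \ (0\le i\le5L-m).$$
The path doubles back once, because $S_3^{-1}T=S_1T$. Deleting $T$ and one copy of $S_1T$ gives the *trihelix* $TH_L$. It has $n=12L-2$ tetrahedra, with
$$T_0=S_3^{-m}T,\qquad T_n=WT_0,\qquad W=S_1^{4L}S_2^{3L}S_3^{5L}.$$
The first and last pieces are the two halves of the hypotenuse.

**Proof of Theorem 1.** Let $\delta=\overline{L\theta}$. We use large $L$ satisfying
$$5\le L|\delta|\le20.\tag{3}$$
There are infinitely many: for a large denominator $q$, take $L=jq$, where $j$ is the least positive integer with $j^2q|\delta_q|\ge5$.

*The gap.* Consider the triangle with vertices $0$, $4Lhu_1$ and $Lh(4u_1+3u_2)$. Write each of the three factors of $W$ as a small rotation times a translation, and move the translations to the right, where they cancel. This gives $W=R_1R_2R_3$, where $R_i$ is a rotation about the $i$th side of the triangle, raised or lowered by $\eta$. Changing the sign of $\delta$ if necessary, the angles are $4\delta$, $-3\delta$, $-5\delta$.

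Let $W'=R_1'R_2'R_3'$ use the same angles about the sides themselves. Then $|Wx-W'x|\le12\eta|\delta|$ for every $x$.

The midpoint of the hypotenuse, $M=Lh(2u_1+\frac32u_2)$, is fixed by $R_3'$. Direct calculation gives
$$R_2'M-R_1'^{-1}M=Lh\Big[2(1-\cos3\delta)u_1+\tfrac32(1-\cos4\delta)u_2+\big(\tfrac32\sin4\delta-2\sin3\delta\big)u_1\times u_2\Big].$$
The terms of first order in $\delta$ cancel. Applying the linear part of $R_1'$ yields
$$W'M-M=Lh\delta^2(9u_1+12u_2)+O(L|\delta|^3).$$
The rotation angle of $W'$ is at most $12|\delta|$, so for every $x$,
$$\big|Wx-x-Lh\delta^2(9u_1+12u_2)\big|\le12|\delta|\big(\eta+|x-M|\big)+O(L^{-2}).\tag{4}$$
The vertices of $T_0$ satisfy $|x-M|^2\le(r+\eta)^2+(2h)^2<0.92^2$. So the gap is at most $15hL\delta^2+13|\delta|+O(L^{-2})$, which is less than $2200/L$ for large $L$.

*The two ends do not collide.* The vertices of the face $T_0\cap T_1$ satisfy $|x-M|^2\le(r+\eta)^2+(\frac32h)^2<0.82^2$. The vector $9u_1+12u_2$ has component $-\frac{72}5$ along $u_3$ and a perpendicular component of length $\frac{21}5$. By the Separation Lemma, the forward normal $\nu$ of the face satisfies
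$$h\,\nu\cdot(9u_1+12u_2)\le h\Big(-\tfrac{72}5\sqrt{\tfrac35}+\tfrac{21}5\sqrt{\tfrac25}\Big)<-2.6 .$$
By (3) and (4), each of these vertices has $\nu\cdot(Wx-x)\le-13|\delta|+12|\delta|+O(L^{-2})<0$. The Gap Lemma shows that the first and last pieces are disjoint.

*There are no other collisions.* At each corner, two rays leave a common tetrahedron through different faces. These are faces 2 and 3 at the first corner (after the deletion), faces 1 and 2 at the second, and faces 3 and 1 at the third. So consecutive pieces do not collide, by the Separation Lemma.

Finally, each piece lies within $O(1+L|\delta|)=O(1)$ of its segment of the triangle. So the first and third pieces are far apart, as are the second and fourth. This also identifies the limit shape. □

## 4. From Elbows to Loops

**Proof of necessity in Theorem 2.** Take chains as in Definition 2, extended periodically. After passing to a subsequence, each joint with its two adjacent legs is congruent to an ever longer part of one fixed doubly infinite sequence of tetrahedra. Since the gaps tend to 0, every finite part of this sequence is a limit of configurations with disjoint interiors. So it is an elbow, and its angle is the corresponding angle of $P$. Because $W$ preserves orientation, the handedness changes an even number of times in a period. □

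The same argument excludes a shape with two sides, which would require an elbow of angle 0. One side is plainly impossible. So the trihelix has the least possible number of legs.

For sufficiency, number the sides $0,\dots,k-1$ and call their lengths $\ell_i$. By the parity condition we can give side $i$ a handedness $\chi_i=\pm1$ so that the elbow at its end, or the mirror image of that elbow, leads from handedness $\chi_i$ to $\chi_{i+1}$.

Rescale so that $h=1$. Let $Z(\psi)$ be rotation by $\psi$ about $u_0=(0,0,1)$, and let $H_i(x)=Z(\chi_i\theta)x+u_0$. Let $\Delta_i$ be a tetrahedron whose $H_i$-orbit is a tetrahelix. The $i$th elbow can be placed so that it consists of $H_i^m\Delta_i$ for $m\le0$, a finite joint, and $J_iH_{i+1}^m\Delta_{i+1}$ for $m\ge0$. Here indices are mod $k$, and $J_i$ is an orientation-preserving isometry, with linear part $X_i$.

Connect the joints by legs of $n_1,\dots,n_{k-1}$ steps, with $a$ steps before the first joint and $d$ after the last. Put $n_0=a+d$. Then $T_0=H_0^{-a}\Delta_0$, and the last tetrahedron is $WT_0$, where
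$$W=J_0H_1^{n_1}J_1\cdots H_{k-1}^{n_{k-1}}J_{k-1}H_0^{n_0}.$$
In terms of the *twists* $\psi_i=\chi_in_i\theta$, the successive pieces have directions $u_0$ and
$$u_i=X_0Z(\psi_1)X_1\cdots Z(\psi_{i-1})X_{i-1}u_0\qquad(1\le i\le k).$$
The isometry $W$ displaces the axis point $-au_0$ by $\Sigma+c(\psi)$, where $c$ is a smooth periodic function of the twists alone and
$$\Sigma=au_0+n_1u_1+\dots+n_{k-1}u_{k-1}+du_k.$$

Regard the twists for a moment as free variables. As $\psi_i$ varies, $u_{i+1}$ runs through all directions at the prescribed angle to $u_i$. So, with $P$ suitably placed, there are twists $\psi^*$ for which $u_0,\dots,u_{k-1}$ are the directions of its sides, $u_k=u_0$, and the linear part of $W$ is the identity.

**Closing Lemma.** *For any $y\in\mathbb R^3$ and $\epsilon>0$ there are positive integers $n_0,\dots,n_{k-1}$ and real numbers $a,d>1/\epsilon$ with $a+d=n_0$, such that:*

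1. *the directions of the vectors $(n_i)$ and $(\ell_i)$ differ by less than $\epsilon$;*
2. *each twist $\chi_in_i\theta$ is within $\epsilon$ of $\psi_i^*$ modulo $2\pi$;*
3. *$|\Sigma-y|<\epsilon$.*

We prove this in §§5 and 6.

**Proof of sufficiency in Theorem 2.** Fix a small $\epsilon_1>0$. Apply the lemma with $y=-\epsilon_1u_0-c(\psi^*)$ and with $\epsilon$ much smaller than $\epsilon_1$. Round $a$ to an integer, keeping $a+d$ fixed. This changes $\Sigma$ by $O(\epsilon)$, since $u_k-u_0=O(\epsilon)$.

Now $W$ displaces every vertex of $T_0$ by $-\epsilon_1u_0+O(\epsilon)$. So the gap is $O(\epsilon_1)$, and the Gap Lemma separates the two parts of leg 0.

Consecutive pieces, with the joint between them, lie in an elbow and do not collide. Pieces and joints that correspond to disjoint parts of $P$ are far apart. The last piece is at distance at least $c_0a-O(1)$ from the first joint and from leg 1, because
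$$|su_k+au_0+s'u_1|\ge c_0(a+s)\qquad\text{for all } s,s'\ge0,$$
with $c_0>0$ depending only on $P$. In the same way, the first piece is far from the last joint and from leg $k-1$.

So the chain is embedded. Letting $\epsilon_1\to0$ completes the proof. □

## 5. Closing a Triangle

For a general triangle we place the gap many steps from a corner, but at a small fraction of the side length. This leads to the following approximation problem. The last step of its solution is the device of Bambah and Chowla [2] for finding a sum of two squares near a given number.

**Two-Scale Lemma.** *Let $x^*,y^*,c\in\mathbb R$ and $\rho>0$. Let $F$ be smooth near 0, with $F(0)=0\ne F'(0)$. There are sequences of integers $j,t\to+\infty$ such that $s=\overline{j\theta-x^*}$ and $\tau=\overline{t\theta-y^*}$ satisfy*
$$s\to0,\qquad t\tau^2\to\rho,\qquad t\tau F(s)-j\to c .$$

**Proof.** Let $q<q'$ denote consecutive denominators.

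*Case 1: $q'>q^{5/2}$ infinitely often.* For such a pair, choose $t_0\in[q',2q')$ with $\tau_0=\overline{t_0\theta-y^*}=O(1/q')$, and put $K=\sqrt{\rho t_0}$.

For fixed small $\sigma>0$, the integers $j$ with $s$ near 0 and $F(s)\in[\sigma,\sigma+\sigma^2]$ have bounded gaps. Take the one nearest $\sigma K$, and let $\sigma\to0$ slowly as $q\to\infty$. Then $j\to\infty$, $s\to0$, and $K'=(j+c)/F(s)\sim K$.

Now take $t=t_0+zq$ with $z=O(\sqrt{q'})$. Then $t\sim t_0$ and $\tau=\tau_0+z\delta_q$. As $z$ varies, $t\tau$ crosses $[0,2K]$ in steps of size $O(1)$. So we can arrange $t\tau=K'+O(1)$. Then $t\tau F(s)-j-c=O(s)\to0$, and $t\tau^2\sim K^2/t_0=\rho$.

*Case 2: $q'\le q^{5/2}$ for all large $q$.* In this case any $X$ consecutive multiples of $\theta$ are $O(X^{-2/5})$-dense modulo $2\pi$.

Take $q$ with $\delta_q<0$, and consider the primitive lattice vector $(Q,-\delta)=2(q,\delta_q)+(q',\delta_{q'})$. It has $\delta>0$ and $Q\delta\asymp1$. Define positive $t_*,\tau_*$ by $t_*\tau_*^2=\rho$ and $\tau_*/t_*=\delta/Q$, and put $K=t_*\tau_*\asymp Q^{2/3}$.

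Using an interval of $K^{0.72}$ consecutive integers, choose $j\sim K^{0.73}$ with $s$ near 0 and $F(s)\sim K^{-0.27}$. This is possible because $\frac25(0.72)>0.27$. Again $K'=(j+c)/F(s)\sim K$.

In the coordinates $X=t/t_*$ and $Y=\tau/\tau_*$, the pairs $(t,\,t\theta-y^*-2\pi m)$ form a translated lattice of covolume $2\pi/K$. The vector $(Q,-\delta)$ becomes $(\lambda,-\lambda)$ with $\lambda\asymp K^{-1/2}$. So the points lie on lines $X+Y=\text{const}$, with spacing $O(K^{-1/2})$ both along and between the lines.

Take the first line with $X+Y\ge2\sqrt{K'/K}$. Since $4XY=(X+Y)^2-(X-Y)^2$, it meets the hyperbola $XY=K'/K$ at a point with $X-Y=O(K^{-1/4})$. The nearest lattice point on the line has $X,Y\to1$ and $XY=K'/K+O(K^{-3/4})$. Therefore $t\tau^2\to\rho$, and $t\tau F(s)-j-c=O(K^{0.25-0.27})\to0$. □

**Proof of the Closing Lemma for $k=3$.** In this proof $u_0,u_1,u_2$ denote the directions of the sides of $P$. We work in a frame in which legs 1 and 2 have exactly the directions $u_1,u_2$. This frame will tend to the original one, so the change does not affect $y$ in the limit. The first piece has direction $u_0$ rotated about $u_1$ by $\beta=\psi_1^*-\psi_1$. The last has direction $u_0$ rotated about $u_2$ by $\gamma=\psi_2-\psi_2^*$.

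Number the sides so that $u_0\cdot u_1\neq0$. Let $e$ be a unit normal to the triangle. For $i=1,2$, put $m_i=u_0-(u_0\cdot u_i)u_i$ and $u_i\times u_0=\sigma_ie$. Then $\sigma_i\ne0$, and $m_1,m_2,e$ is a basis.

By the Angle Lemma the products $u_i\cdot u_j$ are rational, so $(\ell_i)$ is proportional to a positive integer vector $p$. Choose integers $v_0>0$ and $v_1\ne0$ with $v_0u_0+v_1u_1=v_0m_1$. We will take
$$(n_0,n_1,n_2)=(N,0,0)+j(v_0,v_1,0)+t(p_0,p_1,p_2).$$

Define $x^*,y^*$ by $\chi_2p_2y^*=\psi_2^*$ and $\chi_1(v_1x^*+p_1y^*)=\psi_1^*$. With $s,\tau$ as in the Two-Scale Lemma, we have, modulo $2\pi$,
$$\beta=-\chi_1(v_1s+p_1\tau),\qquad\gamma=\chi_2p_2\tau .$$

Write $Nu_0-y=Um_1+Vm_2+Ye$. The $m_2$-coordinate of $u_0$ is nonzero, because $m_1\perp u_1$ while $u_0\cdot u_1\ne0$. So we can fix an integer $N$ such that $V>0$ and $\chi_0(N\theta+v_0x^*+p_0y^*)$ is within $\epsilon/2$ of $\psi_0^*$ modulo $2\pi$. Condition 2 then holds once $s$ and $\tau$ are small.

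The rotation formula gives the exact identity
$$\Sigma-y=\big[U+jv_0-a(1-\cos\beta)\big]m_1+\big[V-d(1-\cos\gamma)\big]m_2+\big[Y+\sigma_1a\sin\beta+\sigma_2d\sin\gamma\big]e.\tag{5}$$

Use the Two-Scale Lemma with $\rho=2V/(p_0p_2^2)$; we specify $F$ and $c$ below. Whatever they are, $|t\tau s|\asymp j\to\infty$. It follows that $\tau/s$, $j/t$ and $j\tau$ all tend to 0. In particular, condition 1 holds.

Define $a$, and $d=n_0-a$, by making the third bracket in (5) vanish:
$$a=-\frac{Y+\sigma_2n_0\sin\gamma}{\sigma_1\sin\beta-\sigma_2\sin\gamma}=O(t|\tau/s|)=o(t).$$
Then $d\sim p_0t$, and the second bracket tends to 0 by the choice of $\rho$. For the first bracket, we have
$$\begin{aligned}a(1-\cos\beta)&=-\frac{Y+\sigma_2n_0\sin\gamma}{\sigma_1}\cdot\frac{\tan(\beta/2)}{1-\sigma_2\sin\gamma/(\sigma_1\sin\beta)}\\
&=\big(c_1t\tau+O(1)\big)\big(\tan(v_1s/2)+c_2\tau+o(\tau)\big)\\
&=c_1t\tau\tan(v_1s/2)+c_1c_2\rho+o(1).\end{aligned}$$
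Here $c_1\ne0$ and $c_2$ depend only on $p$, the $\sigma_i$ and the $\chi_i$. Take
$$F(s)=\frac{c_1}{v_0}\tan\frac{v_1s}2,\qquad c=\frac{U-c_1c_2\rho}{v_0}.$$
Then the first bracket tends to 0. Since $j\to+\infty$, this also forces $a\to+\infty$. □

## 6. Closing a Polygon with More Sides

Now let $k\ge4$. In this section $\psi$ and $n$ have coordinates $1,\dots,k-1$, and $\hat x=(\chi_ix_i)$, so that the twists are $\hat n\theta$. Put
$$E=u_0\cdot u_k,\qquad f_i=\frac{\det(u_0,u_i,u_k)}E=\frac{\partial\log E}{\partial\psi_i},\qquad g_i=\frac{u_i\cdot(u_0+u_k)}{1+E}.$$
These functions have a simple meaning. Suppose $u_k$ is near $u_0$ but not equal to it. Then
$$au_0+\sum t_iu_i+du_k=0\tag{6}$$
can be solved for $a,d$ exactly when $t\cdot f=0$, and in that case $a+d=-t\cdot g$.

So we must control $n\cdot f(\hat n\theta)$ as a real number, and $n\cdot g(\hat n\theta)$ modulo 1 and modulo $2\pi/\theta$. Such oscillating sequences have been studied modulo 1 [3], but the first requirement is much stronger. We will reduce both quantities to quadratic polynomials and move along a nearly isotropic lattice direction. (Isotropy and Weyl's method are combined in a different way in [7].)

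The quadratic parts come from two bilinear forms, defined by directional derivatives in $\psi$:
$$B_\psi(x,x')=x\cdot\partial_{\hat x'}f,\qquad C_\psi(x,x')=x\cdot\partial_{\hat x'}g.$$

**Generic Position Lemma.** *Given $\epsilon>0$, there are a nonempty connected open set $\mathcal C$ of pairs $(t,\xi)\in\mathbb R^{k-1}\times\mathbb R^{k-1}$ and an analytic map $\psi(t,\xi)$, both invariant under separate positive scalings of $t$ and $\xi$, such that at $\psi=\psi(t,\xi)$:*

**(a)** *the three functions $t\cdot f$, $\xi\cdot f$, $B_\psi(t,\xi)$ of $\psi$ vanish and have independent differentials;*

**(b)** *$B_\psi(t,t)\ne0$ and $B_\psi(\xi,\xi)\ne0$;*

**(c)** *$u_k\ne\pm u_0$, $|\psi-\psi^*|<\epsilon$, and the solution $(a,t,d)$ of (6) has direction within $\epsilon$ of $(\frac12\ell_0,\ell_1,\dots,\ell_{k-1},\frac12\ell_0)$.*

*Moreover, $\Pi(t,\xi)=C_{\psi(t,\xi)}(t,\xi)$ is not a polynomial.*

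**Proof.** *A starting configuration.* The polygon $P$, cut at the middle of side 0, solves (6). There the derivatives of the left side with respect to $a,t_1,\psi_1$ are $u_0$, $u_1$, $a\,u_0\times u_1$, which are independent. So we may perturb $\psi_2$ to get a nearby solution with $u_1,u_2,u_3$ independent. After that, every nearby $\psi$ admits a nearby solution, by adjusting $t_1,t_2,t_3$.

We may therefore assume $u_3\ne\pm u_k$. This is automatic for $k=4$, and otherwise is achieved by varying $\psi_{k-1}$. Freeze $\psi_i$ for $i\ge4$. All our functions are now rational in $e^{\mathrm i\psi_1}$, $e^{\mathrm i\psi_3}$ and $\zeta=e^{-\mathrm i\psi_2}$. We examine them at the complex value $\zeta=0$, where they simplify.

*The expansion at $\zeta=0$.* Use a frame in which $u_2$ is the third axis and $u_1$ is fixed. Then $u_0$ depends only on $\psi_1$, while $u_3=Z(\psi_2)w$ and $u_k=Z(\psi_2)v(\psi_3)$, with $w$ constant. For a vector $x$ write $x^\pm=x_1\pm\mathrm ix_2$. Put
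$$F_1=u_0^-,\qquad F_3=v^+,\qquad G_1=u_0\cdot u_2,\qquad G_3=v\cdot u_2.$$
The vectors $u_0$ and $v$ trace circles about axes not parallel to $u_2$. So, for $j=1,3$, the functions $F_j$ and $G_j$ are trigonometric polynomials of degree 1 in $\psi_j$, the function $G_j$ is nonconstant, and $F_j$ has nonzero coefficients at both $e^{\pm\mathrm i\psi_j}$.

We have $2\zeta E=F_1F_3+2\zeta G_1G_3+O(\zeta^2)$. With $\phi_j=G_j/F_j$, this gives
$$\log E=\text{const}+\mathrm i\psi_2+\log F_1+\log F_3+2\zeta\phi_1\phi_3+O(\zeta^2).\tag{7}$$
For generic $\psi_1,\psi_3$, all the $f_i$ and $g_i$ are regular at $\zeta=0$, and there
$$(f_1,f_2,f_3)=(\lambda_1,\mathrm i,\lambda_3),\qquad(g_1,g_2,g_3)=(\mu_1,0,\mu_3),$$
where $\lambda_j=F_j'/F_j$, $\mu_1=u_1^-/F_1$ and $\mu_3=w^+/F_3$. Each $\lambda_j$ is nonconstant.

At $\zeta=0$, the vectors
$$t^\circ=(1,\mathrm i\lambda_1,0,0,\dots),\qquad \xi^\circ=(0,\mathrm i\lambda_3,1,0,\dots)$$
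annihilate $f$. In the basis they form for their span,
$$B=\operatorname{diag}(\chi_1\lambda_1',\,\chi_3\lambda_3'),\qquad C=\operatorname{diag}(\chi_1\mu_1',\,\chi_3\mu_3').\tag{8}$$
Hold $t^\circ,\xi^\circ$ fixed. By (7), the Jacobian matrix of the three functions in (a) with respect to $(\psi_1,\psi_3,\zeta)$ is triangular, with diagonal
$$\lambda_1',\qquad\lambda_3',\qquad2(\phi_1'+\lambda_1\phi_1)(\chi_3\phi_3'+\chi_2\lambda_3\phi_3).$$
None of these vanishes identically. Indeed $\phi'+\lambda\phi=G'/F$ and $\phi'-\lambda\phi=F\,(G/F^2)'$, and neither $G$ nor $G/F^2$ is constant.

*Return to real twists.* Solve $t\cdot f=0$ for $t_2$, and then solve the two linear equations $\xi\cdot f=B(t,\xi)=0$ for $\xi_1,\xi_2$. At $(t^\circ,\xi^\circ)$ the relevant determinants are $\mathrm i$ and $-\mathrm i\chi_1\lambda_1'$. So this is a rational parametrization of the solutions, regular at the points just studied.

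Consequently the Jacobian determinant, $B(t,t)$, $B(\xi,\xi)$ and $f_2$ are nonzero rational functions of the parameters. They are therefore nonzero for a dense set of real parameters. Choose such parameters near the starting configuration. Note that $f_2\ne0$ implies $u_k\ne\pm u_0$. The implicit function theorem gives a local solution $\psi(t,\xi)$, which is scale-invariant by uniqueness. This proves (a)–(c).

*The function $\Pi$.* If $\Pi$ were a polynomial, its homogeneity would make it a constant bilinear form $\beta=(\beta_{ij})$. The identity $C(t,\xi)=\beta(t,\xi)$ would hold throughout the parametrization, and hence at $\zeta=0$. So on the span of $t^\circ,\xi^\circ$, the form $C-\beta$ vanishes wherever $B$ does. Thus $C-\beta=cB$ on that span, for some $c=c(\psi_1,\psi_3)$.

By (8), $\beta(t^\circ,\xi^\circ)=\beta(\xi^\circ,t^\circ)=0$. Since $\lambda_1,\lambda_3$ vary independently, all $\beta_{ij}$ with $i,j\le3$ vanish except possibly $\beta_{11}$ and $\beta_{33}$. The diagonal entries now give
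$$\mu_j'-\chi_j\beta_{jj}=c\lambda_j'\qquad(j=1,3).$$
So $c$ depends only on $\psi_1$ and also only on $\psi_3$, and is constant.

The periodic function $\mu_1-c\lambda_1$ has constant derivative, so it is a constant $c'$. Then $u_1^-=cF_1'+c'F_1$. Comparing coefficients of $e^{\pm\mathrm i\psi_1}$ gives $c=c'=0$, and so $u_1^-=0$. This contradicts $u_1\ne\pm u_2$. □

We also need a standard form of Weyl's method.

**Weyl Lemma.** *Let $O\subset(\mathbb R/\mathbb Z)^2$ be open and nonempty. There is a finite union $\mathcal G$ of cyclic subgroups of $\mathbb R$ such that each $\alpha\notin\mathcal G$ has an integer $R$ with the following property. If $A$ is a real quadratic polynomial with leading coefficient sufficiently near $\alpha$, then any $R$ consecutive integers include a $z$ with $(A(z),A(z)\theta/2\pi)\in O$.*

**Proof.** Take a real trigonometric polynomial on the torus that has mean 1 and is negative outside $O$. Its average over our $R$ points is 1 plus a fixed linear combination of averages $S_\lambda$ of $e^{2\pi\mathrm i\lambda A(z)}$. Here $\lambda$ runs over a finite set of nonzero numbers in $\mathbb Z+\mathbb Z\theta/2\pi$.

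If $\alpha'$ is the leading coefficient of $A$, van der Corput's inequality [8, Ch. 1, Lemma 3.1] gives, for $H\le R$,
$$|S_\lambda|^2=O\Big(\frac1H+\max_{1\le l\le H}\frac1{R\,\operatorname{dist}(2l\lambda\alpha',\mathbb Z)}\Big).$$
Fix $H$ large and let $\mathcal G$ be the union of the groups $\mathbb Z/(2l\lambda)$. For $\alpha\notin\mathcal G$, large $R$ and $\alpha'$ near $\alpha$, the average is positive. □

**Proof of the Closing Lemma for $k\ge4$.** It suffices to obtain errors $O(\epsilon)$. Choose $O$ so that $(A,A\theta/2\pi)\in O$ implies that $A$ is within $\epsilon$ of an integer $n_0$ whose twist is within $\epsilon$ of $\psi_0^*$. Call such numbers $A$ *good*. Take $\mathcal G$, $\mathcal C$ and $\Pi$ from the two lemmas.

*Step 1: a lattice direction.* For denominators $q$, the lattices
$$\mathcal L_q=\{(m/q,\ q(m\theta-2\pi m')):m,m'\in\mathbb Z\}$$
have covolume $2\pi$ and bounded bases. Pass to a subsequence along which they converge to a lattice $\mathcal L$. We regard $\mathcal L^{k-1}$ as a lattice of pairs $(t,\xi)$.

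We claim that some $\omega\in\mathcal L^{k-1}\cap\mathcal C$ has $\Pi(\omega)\notin\mathcal G$. Since $\Pi$ is not a polynomial, there are $x\in\mathcal C$ and a lattice vector $v$ with $\partial_v^3\Pi(x)\ne0$. Suppose $\mathcal G$ is a union of $s$ groups. For large $N$ take a lattice point $x_N=Nx+O(1)$, and consider $\Pi(x_N+iv)$ for $0\le i\le3s$.

If the claim fails, four of these values lie in one group. Their third divided difference then lies in a fixed discrete set. But by homogeneity it equals $(\partial_v^3\Pi(x)+o(1))/(6N)$, which is nonzero and tends to 0. This proves the claim.

Fix such an $\omega=(t,\xi)$ and put $\psi^\circ=\psi(t,\xi)$. Let $R$ be given by the Weyl Lemma for $\alpha=-\Pi(\omega)$. Let $Y_1$ and $Y_2$ be the values at $\psi^\circ$ of $\det(u_0,y,u_k)/E$ and $y\cdot(u_0+u_k)/(1+E)$. We will find a sequence of integer vectors $n$ with $|n|\to\infty$ such that
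$$\frac n{|n|}\to\frac t{|t|},\qquad \hat n\theta\to\psi^\circ \pmod{2\pi},\qquad n\cdot f(\hat n\theta)\to Y_1,\tag{9}$$
and such that $Y_2-n\cdot g(\hat n\theta)$ is within $o(1)$ of a good number.

This is enough. By (9), the distance from $\sum n_iu_i-y$ to the plane spanned by $u_0,u_k$ tends to 0. Write its projection as $-au_0-du_k$. Then $a+d=Y_2-n\cdot g+o(1)$, so changing $d$ by $O(\epsilon)$ makes $a+d$ an integer with the required twist. The remaining conditions follow from (c).

*Step 2: reduction to quadratic polynomials.* By (a) and (b), $t$ and $\xi$ span a plane $K$ on which $B_{\psi^\circ}$ is nondegenerate. This plane is rational: expanding each $(t_i,\xi_i)$ in a basis of $\mathcal L$ expresses $t$ and $\xi$ as combinations of two integer vectors. So $\Lambda=\mathcal L^{k-1}\cap(K\times K)$ is a lattice in $K\times K$, and it contains $\omega$.

By nondegeneracy, each $\psi$ near $\psi^\circ$ can be written uniquely as $\varpi(\psi)+\hat x$, with $x\in K$ small and $f(\varpi(\psi))\perp K$. The map $\varpi$ is a smooth retraction onto the manifold $\{f\perp K\}$. By (a), the function $B_{\varpi(\psi)}(t,\xi)$ vanishes at $\psi^\circ$ and has nonzero differential there.

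Let $j$ be a large denominator. The points $\hat\nu\theta$, for integer vectors $\nu$ with $0\le\nu_i<j$, are $O(1/j)$-dense in the torus. So we can choose $\nu$ such that $\psi^j=\varpi(\hat\nu\theta)$ satisfies
$$\psi^j=\psi^\circ+O(1/j),\qquad 0<\kappa_j:=B_{\psi^j}(t,\xi)\asymp1/j .$$
Write $\hat\nu\theta\equiv\psi^j+\hat x_j$ with $x_j\in K$, and put $h_j=\nu\cdot f(\psi^j)-Y_1$. Then $h_j=O(j)$.

Keep $j$ fixed. Take $n=\nu+m$, with $m,m'\in K\cap\mathbb Z^{k-1}$, and put
$$p=(x,x')=\big(m/q,\ q(x_j+m\theta-2\pi m')\big).$$
Then $n=\nu+qx$ and $\hat n\theta\equiv\psi^j+\hat x'/q$. As $q\to\infty$ along a further subsequence, the set of available points $p$ converges to a translate $w_j+\Lambda$. Since $x\cdot f(\psi^j)=0$, Taylor's formula gives, for bounded $p$ and $q\to\infty$,
$$n\cdot f(\hat n\theta)-Y_1=h_j+Q_j(p)+o(1),\qquad n\cdot g(\hat n\theta)=n\cdot g(\psi^j)+C_{\psi^j}(x,x')+o(1),\tag{10}$$
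where $Q_j(p)=B_{\psi^j}(x,x')$.

*Step 3: a run of near-solutions.* Let $Q(p)=B_{\psi^\circ}(x,x')$. This form on $K\times K$ has signature $(2,2)$, and $Q(\omega)=0$. Define linear forms $b$ and $b_j$ by
$$Q(p+z\omega)=Q(p)+zb(p),\qquad Q_j(p+z\omega)=Q_j(p)+zb_j(p)+\kappa_jz^2 .$$
The coefficients of $Q_j-Q$ and $b_j-b$ are $O(1/j)$. We have $b\neq0$, and $Q$ takes both signs on $\ker b$. Choose the representatives $w_j$ to be bounded, with $-M\le b(w_j)\le-1$ for a constant $M$.

Fix a small $\sigma>0$. Choose a real vector $v'\in\ker b$, of length $O(\sqrt j)$, with
$$4\kappa_j\big(Q(v')+h_j\big)=b(w_j)^2-3M\sigma .$$
There is a $v\in\Lambda$ with $|v-v'|=O_\sigma(1)$ and $|b(v)|\le\sigma$. Indeed, by compactness, a bounded part of $\ker b$ is as dense as we wish in the image of $\ker b$ in the torus $(K\times K)/\Lambda$.

Put $p_0=w_j+v$. As $j\to\infty$, we have $Q_j(p_0)=Q(v')+o(j)$ and $b_j(p_0)=b(w_j)+b(v)+o(1)$. So the quadratic polynomial $z\mapsto h_j+Q_j(p_0+z\omega)$ has discriminant
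$$D=\big(b(w_j)+b(v)\big)^2-b(w_j)^2+3M\sigma+o(1),$$
which lies between $0$ and $7M\sigma$ for large $j$.

Its larger root $z_0=(\sqrt D-b_j(p_0))/(2\kappa_j)$ is positive and of order $j$, and its derivative there is $\sqrt D$. Hence the $R$ integers $z$ following $z_0$ all satisfy
$$|h_j+Q_j(p_0+z\omega)|\le R\sqrt{7M\sigma}+O(R^2/j).\tag{11}$$
Also $|p_0|=O(\sqrt j)$, so the directions of these $R$ points tend to that of $\omega$ as $j\to\infty$.

*Step 4: choosing a member of the run.* For large $q$, approximate these $R$ points by available points in arithmetic progression. The corresponding vectors $n$ depend affinely on $z$. By (10), $Y_2-n\cdot g(\hat n\theta)$ is, up to $o(1)$, a quadratic polynomial in $z$. Its leading coefficient is $-C_{\psi^j}(t,\xi)$, which is near $-\Pi(\omega)$ for large $j$. By the Weyl Lemma, one of its $R$ values is good.

Taking $\sigma$ small, then $j$ large, then $q$ large, we obtain (9) from (10) and (11). □

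This completes the proof of Theorem 2.

## 7. Squares and Knots

**Proof of Corollary 3.** The tetrahelices $4321$ and $2413$ are perpendicular and of opposite handedness. The first passes through faces 1 and 4 of $T$, and the second through faces 2 and 3. By the Separation Lemma, either ray of one and either ray of the other form a reversing right-angled elbow. Theorem 2 now gives (b).

For (c), a regular plane polygon has angles with rational cosine only when it has 3, 4 or 6 sides [10, Cor. 3.12]. The Angle Lemma excludes the cosines $\pm\frac12$.

For (a), build a chain as follows. Come in to $T$ along a ray of the tetrahelix $2413$, follow $4321$ for $b$ steps, and leave along the image under $S_1^b$ of either ray of $2413$. For $b$ at least some $b_0$, the two tails lie in disjoint parallel slabs. So this is a nonreversing elbow, and its cosine is either of $\pm\cos b\theta$, as we choose. Thus every angle in
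$$\Theta=\{\alpha\in(0,\pi):\ \alpha\equiv b\theta\ (\mathrm{mod}\ \pi)\text{ for an integer }b\text{ with }|b|\ge b_0\}$$
belongs to a nonreversing elbow. It remains to approximate a given polygon by one with all its angles in $\Theta$.

For a triangle, approximate two of the angles by $b_1\theta$ and $b_2\theta$ modulo $\pi$, with $b_1,b_2\ge b_0$. The third angle is then congruent to $-(b_1+b_2)\theta$.

For $k\ge4$, first perturb the polygon so that it is not planar. Three of its sides then have independent directions. After any small change of the angles, the implicit function theorem restores the closing of the frame by adjusting the twists about those sides. Adjusting their lengths then closes the polygon. So the angles can be moved independently into the dense set $\Theta$.

Finally, small perturbations preserve simplicity and knot type. □

## 8. Open Questions

The quadrahelix has its gap at a corner, while our gaps are inside a leg. If the trihelix is cut at a corner, two of the rotations $R_i'$ fix that corner and the third moves it by an amount of order $L|\overline{L\theta}|$. This tends to 0 along a subsequence exactly when the partial quotients of $\theta/2\pi$ are unbounded. We do not know whether they are.

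**Question 1.** Which limit shapes can be attained with the gap inside a joint?

Theorem 1 matches the $O(1/n)$ gap of the quadrahelix, but the proof of Theorem 2 gives no rate.

**Question 2.** Is every limit shape attained with gap $O(n^{-c})$ for some $c>0$?
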